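\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A short proof that iterated sums or products over $\mathbb R$ grow beyond exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of Roche-Newton's theorem that
\[
\max\{|16A|,|A^{(16)}|\}\gg |A|^{\frac32+c}
\]
for all finite $A\subset\mathbb R$, and of the general estimate for convex functions behind it. The general estimate comes from four applications of a single lemma about monotone functions. No dyadic decomposition, incidence theorem or earlier result on higher convexity is needed.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\mathbb R$ and $k\in\mathbb N$, write
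\[
kA:=\{a_1+\dots+a_k: a_i\in A\},\qquad A^{(k)}:=\{a_1\cdots a_k: a_i\in A\}.
\]
The $k$-fold sum-product problem asks how large the bigger of these two sets must be. Elekes, Nathanson and Ruzsa \cite{ENR} obtained every exponent below $3/2$ by taking $k$ large. Their argument applies to $kA$ and $kf(A)$ for any strictly convex or concave $f$, and in that generality a construction of Jarn\'ik shows that $3/2$ cannot be exceeded (see \cite{KRN}).

Roche-Newton \cite{RN} was the first to pass this barrier for real sums and products, reaching the exponent $\frac32+\frac1{162}$ with $k=16$. Kokkinos and Roche-Newton \cite{KRN} have since applied his general theorem to polynomials $f$. It is also now known, by combining \cite{M} with \cite{GGMT}, that the sum-product exponent tends to infinity with $k$. That argument lies much deeper, and we are not aware that it gives anything for $k=16$.

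The purpose of this paper is to give a simpler proof of Roche-Newton's theorem. It comes out in a slightly stronger form.

\begin{Theorem}\label{thm:main}
Every finite set $A\subset\mathbb R$ satisfies
\[
\max\{|16A|,|A^{(12)}|\}\gg |A|^{\frac32+\frac1{158}}.
\]
In particular,\footnote{The inequality in \cite[Theorem 1.1]{RN} is printed with no implied constant and no size restriction. The abstract and the proof there both carry an implied constant, and we read the statement in that sense.} $\max\{|16A|,|A^{(16)}|\}\geq |A|^{\frac32+\frac1{162}}$ once $|A|$ is sufficiently large.
\end{Theorem}

We also recover the two general results for convex functions in \cite{RN}, under their hypothesis as corrected in \cite{KRN} (Theorems \ref{thm:gen} and \ref{thm:sums}), and the application to sets with few products (Corollary \ref{cor:reps}).

The proof in \cite{RN} regularises the gaps of $A$ by two dyadic decompositions and then balances three estimates. Two of these are separate squeezing arguments. The third imports the higher convexity theorem of Hanson, Roche-Newton and Rudnev \cite{HRNR}, which has an inductive proof of its own, later streamlined by Bradshaw \cite{B}. Here all of this is replaced by Lemma \ref{lem:diff}. The point is that the squeezing can be done once, for an arbitrary set, with no reference to convexity. The resulting lemma holds for every strictly monotone function, and its output can be fed straight back into it. Convexity is then used only to check that the next function is again monotone.

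Several of the ingredients are borrowed. The plan of fixing a popular gap $d$ and inverting $x\mapsto f(x+d)-f(x)$ is Roche-Newton's, as is the method of removing minus signs in Section \ref{sec:final}. Squeezing originates in work of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}, and it was combined with repeated differencing in \cite{HRNR}. Bradshaw \cite{B}, following \cite{BHR}, avoids dyadic pigeonholing by keeping a positive proportion of the gaps, and Lu \cite{L} uses a median for a similar purpose. Iterated difference sets are squeezed into gaps in \cite{RN} and \cite{RNZ}. Our contribution is the formulation of Lemma \ref{lem:diff} and the observation that it carries the whole of the general estimate.

\subsection{Notation}
Sets other than intervals are finite and non-empty. We write $U\ll V$ or $V\gg U$ if $U\leq CV$ for a constant $C>0$, which is absolute unless a subscript indicates otherwise. Put
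\[
\sigma_k(X):=|kX-(k-1)X|,
\]
so that $\sigma_1(X)=|X|$ and $\sigma_2(X)=|X+X-X|$. Both $\sigma_k(X)$ and $|kX|$ are non-decreasing in $k$ and in $X$. For a function $g$ on an interval $J$ and for $h>0$, define
\[
\Delta_hg(x):=g(x+h)-g(x),\qquad x\in J\cap(J-h).
\]
Theorem numbers and comparisons of proofs refer to the arXiv version of \cite{RN}. The logarithmic losses in that version are absent from the bound announced in the journal version, so we claim no novelty for avoiding them.

\section{Preliminary results}\label{sec:prelim}

Let $f$ be strictly convex or concave on an open interval $I$. Then each $\Delta_df$ is continuous and strictly monotone. Also, $f$ has at most one turning point, so any $A\subset I$ has at least $(|A|-1)/2$ elements in an open subinterval on which $f$ is strictly monotone. In proving our lower bounds we may therefore assume that $f$ is strictly monotone.

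Two known inequalities are needed, but only to remove minus signs at the very end. We include their proofs. The first is the Ruzsa triangle inequality
\begin{equation}\label{ruzsa}
|X||Y-Z|\leq|X+Y||X+Z|.
\end{equation}
To see this, fix a representation $w=y_w-z_w$ for each $w\in Y-Z$, and note that the map $(x,w)\mapsto(x+y_w,x+z_w)$ is injective.

The second is due to Elekes, Nathanson and Ruzsa \cite{ENR}. The elementary argument below follows \cite{RSSS}.

\begin{Theorem}\label{thm:ENR}
Let $f$ be strictly convex or concave on an open interval $I$, and let $A\subset I$. Then $|kA||kf(A)|\gg|A|^{3-2^{1-k}}$ for all $k\in\mathbb N$.
\end{Theorem}

\begin{proof}
Write $A=\{a_1<\dots<a_n\}$, $u_k=|kA|$ and $v_k=|kf(A)|$. We may assume that $n\geq2$ and, after a change of sign, that $f$ is increasing. To a triple $(i,y,z)$ with $1\leq i<n$, $y\in kA$ and $z\in kf(A)$, attach the intervals
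\[
(a_i+y,\ a_{i+1}+y]\qquad\text{and}\qquad(f(a_i)+z,\ f(a_{i+1})+z].
\]
Call the triple \emph{good} if the first contains at most $3u_{k+1}/(n-1)$ points of $(k+1)A$ and the second contains at most $3v_{k+1}/(n-1)$ points of $(k+1)f(A)$. For fixed $y$ and $z$, the intervals of each kind are disjoint, so each condition fails for at most a third of the indices. Hence at least $(n-1)u_kv_k/3$ triples are good.

The two intervals determine the triple, since their lengths are $d=a_{i+1}-a_i$ and $\Delta_df(a_i)$, and $\Delta_df$ is injective. Each interval has both endpoints in the relevant sum set, so it is determined by its left endpoint and the number of points of that set which it contains. Thus at most $9u_{k+1}^2v_{k+1}^2/(n-1)^2$ triples are good. It follows that $(u_{k+1}v_{k+1})^2\gg n^3u_kv_k$, and we conclude by induction from $u_1v_1=n^2$.
\end{proof}

\section{The general estimate}

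Let $f$ be strictly convex or concave on an open interval $I$. Whenever $d>0$ and $I\cap(I-d)\neq\emptyset$, the inverse $(\Delta_df)^{-1}$ is defined on an open interval. Call $f$ \emph{$m$-admissible} if each of these inverses is four times differentiable, and its first four derivatives have at most $m$ zeroes between them. This property survives restriction to an open subinterval. Taking $I$ to be open loses nothing, since endpoints account for at most two elements of a set.

This is the hypothesis of \cite[Theorem 2.1]{KRN}. The statement of \cite[Theorem 3.1]{RN} mentions only three derivatives, but its proof requires four. The error is recorded and corrected in \cite{KRN}, and we make no claim about the three-derivative statement.

\begin{Theorem}\label{thm:gen}
Let $f:I\to\mathbb R$ be $m$-admissible and let $A\subset I$. Then
\begin{equation}\label{product}
|2A-A|^{15}\,|8A-7A|\,|4f(A)-3f(A)|^{11}\gg_m|A|^{41}.
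\end{equation}
In particular, $|8A-7A|^{16}|5f(A)-4f(A)|^{11}\gg_m|A|^{41}$, and
\[
\max\{|8A-7A|,|4f(A)-3f(A)|\}\gg_m|A|^{\frac32+\frac1{54}}.
\]
\end{Theorem}

We begin with the squeezing step, which involves no function at all.

\begin{Lemma}\label{lem:gaps}
Let $X=\{x_1<\dots<x_n\}$ with $n\geq2$. There is a set $D$ which contains the gap $x_{i+1}-x_i$ for at least two thirds of the indices $1\leq i<n$, and which satisfies
\[
\sigma_k(D)\ll_k\frac{\sigma_{2k}(X)}{n}\qquad\text{for all }k\in\mathbb N.
\]
\end{Lemma}

\begin{proof}
Let $t$ be the $\lceil (n-1)/3\rceil$-th largest gap, counting with multiplicity. At least two thirds of the gaps are at most $t$; let $D$ be the set of their values. At least one third of the gaps are at least $t$, so the set $T=\{x_i:x_{i+1}-x_i\geq t\}$ has size at least $(n-1)/3$. Distinct elements of $T$ differ by at least $t$.

The set $kD-(k-1)D$ lies in $(-(k-1)t,kt]$. It therefore has a subset $W$ of size at least $\sigma_k(D)/(2k-1)$ inside a half-open interval of length $t$. The translates $x+W$ with $x\in T$ are disjoint, and they lie in $2kX-(2k-1)X$ because $D\subset X-X$. Hence $\sigma_{2k}(X)\geq|T||W|\gg_k n\,\sigma_k(D)$.
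\end{proof}

Applying this to a set and to its image at the same time gives the main lemma.

\begin{Lemma}\label{lem:diff}
Let $g$ be strictly monotone on an open interval $J$, and let $X\subset J$. Then there exist $h>0$ and $X'\subset X\cap(J-h)$ such that, for all $k\in\mathbb N$,
\[
|X'|\gg\frac{|X|^2}{\sigma_2(X)}\qquad\text{and}\qquad
\sigma_{2k}(g(X))\gg_k|X|\,\sigma_k(\Delta_hg(X')).
\]
\end{Lemma}

\begin{proof}
Write $X=\{x_1<\dots<x_n\}$. If $n=1$, take $X'=X$ and $h$ small. Otherwise, replacing $g$ by $-g$ if necessary, assume that $g$ is increasing. Let $D$ and $E$ be the sets given by Lemma \ref{lem:gaps} for $X$ and $g(X)$. At least $(n-1)/3$ indices $i$ satisfy both
\[
x_{i+1}-x_i\in D\qquad\text{and}\qquad g(x_{i+1})-g(x_i)\in E.
\]
Let $h$ be the most common value of $x_{i+1}-x_i$ among these indices, and let $X'$ consist of the corresponding points $x_i$. Then $|X'|\gg n/|D|$ and $\Delta_hg(X')\subset E$. The two assertions now follow from $|D|\ll\sigma_2(X)/n$ and $\sigma_k(E)\ll_k\sigma_{2k}(g(X))/n$.
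\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
As noted in Section \ref{sec:prelim}, we may assume that $f$ is strictly monotone. Lemma \ref{lem:diff}, applied to $f$ and $A$ with $k=2$, gives $d>0$ and $B\subset A$ with
\[
|B|\gg\frac{|A|^2}{\sigma_2(A)},\qquad P:=\sigma_2(\Delta_df(B))\ll\frac{\sigma_4(f(A))}{|A|}.
\]
Substituting these two bounds, we see that \eqref{product} follows from
\begin{equation}\label{goal}
\sigma_8(A)\gg_m\frac{|B|^{15}}{P^{11}}.
\end{equation}
This is trivial if $|B|\leq2m$, so suppose that $|B|>2m$.

The zeroes of the first four derivatives of $(\Delta_df)^{-1}$ cut its domain into at most $m+1$ open intervals. One of these contains a set $X_0\subset\Delta_df(B)$ with $|X_0|\geq|B|/(2m+2)$. Let $g_0$ be the restriction of $(\Delta_df)^{-1}$ to this interval, and note that $g_0(X_0)\subset A$.

Now apply Lemma \ref{lem:diff} three more times. For $j=0,1,2$, it takes $g_j$ and $X_j$ and returns a function $g_{j+1}:=\Delta_{h_j}g_j$ and a set $X_{j+1}\subset X_j$ in its domain. These applications are legitimate. Indeed, the mean value theorem gives
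\[
g_{j+1}^{(r)}(x)=h_j\,g_j^{(r+1)}(\xi)\qquad(1\leq r\leq3-j)
\]
for some $\xi\in(x,x+h_j)$. So the first $4-j$ derivatives of $g_j$ never vanish, and $g_0,g_1,g_2,g_3$ are all strictly monotone.

Taking $k=4,2,1$ in turn, and using the injectivity of $g_3$ in the last step, we get
\begin{align*}
\sigma_8(A)\geq\sigma_8(g_0(X_0))&\gg|X_0|\,\sigma_4(g_1(X_1))\\
&\gg|X_0||X_1|\,\sigma_2(g_2(X_2))\\
&\gg|X_0||X_1||X_2||X_3|.
\end{align*}
Each $X_j$ lies in $\Delta_df(B)$, so $\sigma_2(X_j)\leq P$ and hence $|X_{j+1}|\gg|X_j|^2/P$. Therefore
\[
\sigma_8(A)\gg_m|B|\cdot\frac{|B|^2}{P}\cdot\frac{|B|^4}{P^3}\cdot\frac{|B|^8}{P^7},
\]
which is \eqref{goal}. The remaining assertions follow from \eqref{product}, since $\sigma_k$ is non-decreasing in $k$ and $\frac{41}{27}=\frac32+\frac1{54}$.
\end{proof}

\section{Applying Theorem \ref{thm:gen} to two particular functions}\label{sec:apps}

Both examples in this section are taken from \cite{RN}. For $f(x)=\ln x$ on $(0,\infty)$, we have
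\[
(\Delta_df)^{-1}(y)=\frac{d}{e^y-1}=d\sum_{j\geq1}e^{-jy}\qquad(y>0).
\]
Differentiating term by term shows that the $r$-th derivative has sign $(-1)^r$ everywhere. Thus the logarithm is $0$-admissible.

The second example is not needed for Theorem \ref{thm:main}. It gives \cite[Theorem 1.2]{RN}, with the power of $K$ reduced from $\frac{405}{41}$ to $\frac{137}{41}$. For this alone we quote the Pl\"unnecke--Ruzsa inequality: if $|Y+Y|\leq K|Y|$, then $|kY-lY|\leq K^{k+l}|Y|$ for all $k,l\in\mathbb N$.

\begin{Corollary}\label{cor:reps}
If $A\subset(0,\infty)$ and $|AA|\leq K|A|$, then every real $t\neq0$ satisfies
\[
|\{(a,b)\in A\times A:a-b=t\}|\ll K^{\frac{137}{41}}|A|^{\frac23-\frac1{123}}.
\]
\end{Corollary}

\begin{proof}
By symmetry, assume that $t>0$. The function $f(x)=\ln(e^x+t)$ is strictly convex on $\mathbb R$, and
\[
(\Delta_df)^{-1}(y)=\ln t+\ln(e^y-1)-\ln(e^d-e^y)\qquad(0<y<d).
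\]
Each of the first four derivatives is a rational function of $e^y$ of bounded degree. None vanishes identically, because $(\Delta_df)^{-1}$ is unbounded on $(0,d)$ and so is not a polynomial. Hence $f$ is $m$-admissible for an absolute constant $m$.

We must bound the size of $X=A\cap(A-t)$, which we may assume is non-empty. Both $\ln X$ and $f(\ln X)$ lie in $\ln A$, and $\sigma_k(\ln A)\leq K^{2k-1}|A|$. Applying \eqref{product} to $\ln X$ gives
\[
|X|^{41}\ll(K^3|A|)^{15}(K^{15}|A|)(K^7|A|)^{11}=K^{137}|A|^{27}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

It remains to remove the minus signs. We do this for all admissible functions, obtaining a statement which contains \cite[Theorem 5.1]{RN} and \cite[Theorem 2.1]{KRN}.

\begin{Theorem}\label{thm:sums}
Let $f:I\to\mathbb R$ be $m$-admissible and let $A\subset I$. Then
\[
\max\{|16A|,|12f(A)|\}\gg_m|A|^{\frac32+\frac1{158}}.
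\]
\end{Theorem}

\begin{proof}
Let $N$ denote the maximum. Inequality \eqref{ruzsa}, with $X=8A$ and then with $X=8f(A)$, gives
\[
\sigma_2(A)\leq\sigma_8(A)\leq\frac{N^2}{|8A|},\qquad\sigma_4(f(A))\leq\frac{N^2}{|8f(A)|}.
\]
Insert these into \eqref{product}, and then use $|8f(A)|\leq N$ and Theorem \ref{thm:ENR} with $k=8$. This yields
\[
|A|^{41}\ll_m\frac{N^{54}}{|8A|^{16}|8f(A)|^{11}}\leq\frac{N^{59}}{(|8A||8f(A)|)^{16}}\ll\frac{N^{59}}{|A|^{48-\frac18}}.
\]
The result follows, since $(89-\frac18)/59=\frac32+\frac3{472}>\frac32+\frac1{158}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $|A|\geq2$. Replacing $A$ by $-A$ changes neither $|16A|$ nor $|A^{(12)}|$, so we may also assume that at least $(|A|-1)/2$ elements of $A$ are positive. Apply Theorem \ref{thm:sums} to these elements with $f(x)=\ln x$, which is $0$-admissible by Section \ref{sec:apps}. This proves the first assertion. The second follows because $|A^{(12)}|\leq|A^{(16)}|$ and $\frac1{158}>\frac1{162}$.
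\end{proof}

\end{document}
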